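\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Exact reconstruction of the Hopfield network from the correlations of a single state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean field algorithms have been reported to fail on the Hopfield network at low temperature, and the retrieval phase has been said to lose the information about the couplings. We prove that the magnetizations $m$ and the correlation matrix $C$ of one retrieval state determine every coupling through the explicit formula
$\beta J_{ij}\simeq-(C^{-1})_{ij}+2m_im_j[(C\circ C)^{-1}]_{ij}$, where $\circ$ is the entrywise product. For $N$ neurons the largest error is at most $N^{-3/2+o(1)}$. Hebbian couplings are multiples of $1/N$, so rounding recovers the network exactly, and $N^{2+\epsilon}$ independent samples suffice for this. The result holds at every temperature $0<T<1$ for a sufficiently small extensive memory load, and also in stable spurious mixture states. Under a strong enough constant stimulus it holds at every temperature and every load. In the retrieval state, the four standard mean field schemes all have errors of order at least $1/N$.
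\end{abstract}

\maketitle

\section{Introduction}

The inverse Ising problem asks for the interactions among binary units whose activity has been recorded. In its classical form the data are the magnetizations $m_i=\av{\sigma_i}$ and the connected correlations $C_{ij}=\av{\sigma_i\sigma_j}-m_im_j$. Computing the couplings from these statistics is intractable in the worst case~\cite{hard}. Applications to neural and genetic data therefore often use mean field formulas~\cite{review,Roudi}, which are fast but whose errors are usually uncontrolled.

Huang~\cite{Huang10} tested four such formulas on the Hopfield network. He found that they fail outside the paramagnetic phase, and concluded that a retrieval state loses the information about the couplings when several patterns are stored. Large errors were also found for sampling within one glassy state~\cite{Huang11}. Later work treated low-rank couplings~\cite{CMS} and sparse networks~\cite{BRZZ}. Nguyen and Berg~\cite{NB} and Decelle and Ricci-Tersenghi~\cite{DR} showed that mean field inference improves greatly when the configurations are first clustered into states; the Hopfield tests of Ref.~\cite{DR} use two or three patterns. More refined schemes come from the adaptive Thouless-Anderson-Palmer (TAP) free energy~\cite{OW,HK} and from other resummations~\cite{JR}. These works rest on formal expansions and simulations.

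Rigorous learning results generally need more than $(m,C)$. They use whole configurations~\cite{CK,meta}, or moments of order proportional to $\max_i\sum_j\beta|J_{ij}|$~\cite{suff}, which grows like $\sqrt N$ at extensive load. For the Sherrington-Kirkpatrick model at high temperature, the TAP Hessian is known to invert $C$ up to a bounded Frobenius error~\cite{EG,DLSS}. This corresponds to an error of order $1/N$ per entry, which is just the spacing of the possible Hebbian couplings. We know of no earlier guarantee for reconstruction from $(m,C)$ in a retrieval state at extensive load.

In this paper we prove that one explicit formula is accurate to $N^{-3/2+o(1)}$ for all pairs at once, so that it gives the network exactly after rounding. The formula is a noniterative version of the adaptive TAP equations of Huang and Kabashima~\cite{HK}. Our contributions are the explicit form, the error bound, and the leading errors of the four schemes of Ref.~\cite{Huang10}. The proof is a cavity expansion with controlled remainders. Its main step shows that the last remaining term of order $1/N$ obeys a contracting recursion, and is therefore of lower order.

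Section~\ref{sec:model} defines the network and its states, and Sec.~\ref{sec:schemes} presents the inference formulas. The theorems are stated and proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:concl} concludes. Two lemmas are proved in the appendices.

\section{Hopfield Networks and Their States}
\label{sec:model}

The network~\cite{Hopfield,AGS} has $N$ neurons $\sigma_k=\pm1$ and stores $P\le\alpha N$ patterns. The vectors $\xi_k=(\xi_k^1,\dots,\xi_k^P)$ have independent uniform $\pm1$ entries and form the rows of a matrix $\Xi$. The couplings are $J_{kl}=\xi_k\cdot\xi_l/N$ for $k\ne l$, and $J_{kk}=0$. We put $A=\beta J$, where $\beta=1/T$ is known. The Gibbs weight is
\begin{equation}\label{gibbs}
\exp\Big(\tfrac12\sigma^{\top}A\sigma+h\sum_k\sigma_k\Big).
\end{equation}
We consider two kinds of states.

\emph{(M) Memory states.} Let $h=0$ and fix $n\ge1$. Let $z^*\in\mathbb R^n$ be a critical point, with positive definite Hessian, of the zero-load free energy
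\[
f(z)=\tfrac12|z|^2-\beta^{-1}\E\log\cosh(\beta\,\eta\cdot z),
\]
where $\eta$ is uniform on $\{\pm1\}^n$. For $P\geq n$, pad $z^*$ with zeros to a vector in $\mathbb R^P$. The memory state of radius $r$ is the Gibbs measure conditioned on
\[
|x(\sigma)-z^*|\le r,\qquad x(\sigma)=\frac1N\sum_k\sigma_k\xi_k .
\]
For $T<1$, the choice $n=1$ and $z^*=\tanh\beta z^*>0$ gives the \emph{retrieval state} of the first pattern. Other examples are the paramagnetic state $z^*=0$ for $T>1$, and the spurious mixture of three patterns below $T\approx0.46$~\cite{AGS}. Under the conditions of Theorem~\ref{thm:main}, the region $|x-z^*|>r/2$ has exponentially small weight in the state (Appendix~\ref{app:states}). Glauber dynamics started from the state therefore stays in it for an exponentially long time.

\emph{(S) Stimulated states.} These are the unrestricted Gibbs measures (\ref{gibbs}) with a constant field $h>0$.

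\section{Mean Field Schemes for Inferring Couplings}
\label{sec:schemes}

Let $m$ and $C$ be computed in the given state, and write $L_i=1-m_i^2$. The inference error $I_e$ is the root mean square error of the couplings over all pairs $i\neq j$.

\subsection{Four Standard Schemes}

Reference~\cite{Huang10} uses naive mean field (nMF), TAP inversion~\cite{KR}, the independent-pair approximation (ind) and the Sessak-Monasson formula (SM)~\cite{SM}. They estimate $A$ by
\begin{align*}
A^{\rm nMF}_{ij}&=-(C^{-1})_{ij}, &
A^{\rm TAP}_{ij}+2m_im_j(A^{\rm TAP}_{ij})^2&=-(C^{-1})_{ij},\\
A^{\rm ind}_{ij}&=\frac14\log\frac{p_{++}p_{--}}{p_{+-}p_{-+}}, &
A^{\rm SM}_{ij}&=A^{\rm nMF}_{ij}+A^{\rm ind}_{ij}-\frac{C_{ij}}{L_iL_j-C_{ij}^2}.
\end{align*}
For TAP one takes the root of smaller modulus. The pair marginal is
\begin{equation}\label{pair}
p_{\sigma_i\sigma_j}=\tfrac14\big[(1+m_i\sigma_i)(1+m_j\sigma_j)+C_{ij}\sigma_i\sigma_j\big].
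\end{equation}

\subsection{Explicit Inversion of Adaptive TAP Equations}

The following argument is only a motivation, and the proofs do not use it. Adaptive TAP theory~\cite{OW} introduces a diagonal matrix $U$ such that $\chi=(U-A)^{-1}$ has $\chi_{ii}=L_i$. The external field on neuron $i$ is then $-(Am)_i+U_{ii}m_i$ plus a function of $m_i$ alone. Differentiating the constraint gives $\partial U_{ii}/\partial m_j=2[(\chi\circ\chi)^{-1}]_{ij}m_j$. Linear response then gives
$(C^{-1})_{ij}\approx-A_{ij}+2m_im_j[(\chi\circ\chi)^{-1}]_{ij}$.
This is the approach of Huang and Kabashima~\cite{HK}. The equations are implicit, because $\chi$ depends on the unknown $A$. We replace $\chi$ by the measured $C$ and define
\begin{equation}\label{formula}
\beta J^*_{ij}=-(C^{-1})_{ij}+2m_im_j\Pi_{ij},\qquad \Pi=(C\circ C)^{-1}.
\end{equation}
Evaluating Eq.~(\ref{formula}) takes two matrix inversions. It requires no knowledge of $P$, $h$ or $z^*$.

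\section{Results and Discussions}
\label{sec:results}

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and consider one of the following.
\begin{itemize}
\item[(M)] A memory state, with $r>0$ small enough in terms of $(\beta,z^*)$ and $\alpha>0$ small enough in terms of $(\beta,z^*,r)$.
\item[(S)] A stimulated state, with any $\alpha>0$ and a fixed $h\ge h_0(\alpha,\beta)$.
\end{itemize}
Let $\epsilon,D>0$. For $N$ large and $P\le\alpha N$, the following hold with probability at least $1-N^{-D}$.
\begin{itemize}
\item[(1)] $\max_{i\ne j}|J^*_{ij}-J_{ij}|\le N^{-3/2+\epsilon}$.
\item[(2)] If $m$ and $C$ are replaced by their empirical values over $\lceil N^{2+\epsilon}\rceil$ independent configurations from the state, then the integer nearest to $NJ^*_{ij}$ equals $NJ_{ij}$ for all $i\ne j$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:four}
Consider the retrieval state at $T<1$, with $r$ and then $\alpha$ small enough and $P=\lfloor\alpha N\rfloor$. There is $c>0$ such that, for $N$ large and any given pair, each of nMF, TAP, SM and ind errs by at least $c/N$ with probability at least $c$. In particular, each of them has $\E I_e^2\ge c^3N^{-2}$.
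\end{theorem}

By a union bound, Theorem~\ref{thm:main} holds for all $2P$ retrieval states at once. Any one of them therefore determines the whole network. The argument for information loss in Ref.~\cite{Huang10} keeps only the energy of the retrieved pattern. The other patterns contribute little to the energy, but they shape the thermal fluctuations around the memory, and Eq.~(\ref{formula}) reads the couplings from these fluctuations. Our statements are asymptotic and do not dispute the simulations of Ref.~\cite{Huang10} at $N\approx100$.

\subsection{Cavity Estimates}

Below, $c$ and $\Lambda$ are positive constants that do not depend on $N$ and may change from line to line. An event holds with high probability (w.h.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec y$ or $X=\Op(y)$ if $|X|\le N^\epsilon y$ w.h.p.\ for every $\epsilon>0$.

For a tensor $X$, $|X|$ is the Euclidean norm of its entries. A \emph{flattening} of $X$ is the matrix obtained by splitting its indices into two nonempty groups, and $\|X\|$ is the largest operator norm of a flattening. We write $s$ for the centered spin vector.

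\begin{lemma}\label{lem:states}
In both settings of Theorem~\ref{thm:main}, each set $W$ of at least $N-\sqrt N$ neurons carries a measure $\nu_W$ on $\{\pm1\}^W$ with full support. It is built from $(\xi_k)_{k\in W}$ alone, symmetrically in the neurons, and w.h.p.\ it has the following properties.
\begin{itemize}
\item[(a)] For $W=\{1,\dots,N\}$, $\nu_W$ is within $e^{-cN}$ of the state in total variation. For $I\subset W$ with $|I|\le2$, $\nu_W$ is within $e^{-cN}$ of the law of $(\sigma_I,\tau)$ proportional to
\[
\nu_{W\setminus I}(\tau)\exp\Big(\tfrac12\sigma_I^\top A_{II}\sigma_I+\sum_{i\in I}\sigma_i\big(h+\textstyle\sum_{k\in W\setminus I}A_{ik}\tau_k\big)\Big).
\]
\item[(b)] If $g$ is an independent standard Gaussian vector, $u=\sigma+\sqrt2g$ satisfies the Poincar\'e inequality $\Var\phi(u)\le\Lambda\av{|\nabla\phi(u)|^2}$.
\item[(c)] $\av{e^{\theta\cdot s}}\le e^{\Lambda|\theta|^2}$ for all $\theta$.
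\item[(d)] $(\beta/N)\sum_kL_k\le\lambda$ for a constant $\lambda<1$.
\item[(e)] $\|C^{-1}\|\prec1$.
\end{itemize}
\end{lemma}

By (b), $\|C\|\le\Lambda$. By (e) and the Schur product theorem, $L_k^{-1}\prec1$ and $\|\Pi\|\prec1$. The errors in (a) thus change all quantities below by less than any power of $N$, and we omit them.

Call $\nu_{W\setminus I}$ the cavity measure. For it, put $F(\theta)=\log\av{e^{\theta\cdot\tau}}$, $\kappa_k=\nabla^kF(0)$ and $H=\kappa_2$. Let $A'$ and $\Xi'$ be the restrictions of $A$ and $\Xi$ to $W\setminus I$. The removed neurons couple to $\tau$ through the vectors
\[
a=G\eta,\qquad b=G\eta',\qquad G=\beta\,\Xi'/N .
\]
Here $\eta,\eta'$ are their pattern vectors, which are independent of the cavity measure. We have $\|G\|\le\Lambda N^{-1/2}$ w.h.p. Averaging over $\eta$ gives
\begin{equation}\label{Y}
Y:=\E_\eta\,aa^\top=\frac\beta NA'+\frac{\beta^2P}{N^2}\mathbf 1,\qquad |Y|\prec N^{-1/2}.
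\end{equation}
A cumulant with $k$ of its indices contracted with $a$ or $b$ is called a term of degree $k$. Put $e_1=0$, and $e_k=\frac12\lceil k/2\rceil$ for $k\ge2$. Thus $e_2=\frac12$, $e_3=e_4=1$ and $e_5=\frac32$.

\begin{lemma}\label{lem:expansion}
\begin{itemize}
\item[(i)] W.h.p., $\|\kappa_k\|\le(\Lambda k)^{3k}$ for all $k\ge2$.
\item[(ii)] A term of degree $k$ is $\Op(N^{-e_k})$ if it has a free index or if $k\ge3$. A scalar term of degree $4$ is within $\Op(N^{-3/2})$ of its mean over $\eta,\eta'$.
\item[(iii)] Let $v=\pm a$ or $\pm a\pm b$, and $0\le j\le3$. Up to $\Op(N^{-10})$, $\nabla^jF(v)$ equals its Taylor polynomial of order $\lceil\log N\rceil$ at $0$. In this polynomial, the bound $\Op(N^{-e_k})$ of (ii) also holds for the sum of all terms of degree at least $k$. The same is true after contracting further indices with $a$ or $b$.
\item[(iv)] $\|\kappa_3(a,\cdot,\cdot)\|$, $\|\kappa_4(a,\cdot,\cdot,\cdot)\|$, $|Ha|_\infty$ and $a^\top Hb$ are all $\Op(N^{-1/2})$.
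\item[(v)] Let a matrix $X$ and a bilinear form $\psi$ on matrices be independent of $\eta,\eta'$. Suppose $\psi$ has operator norm $\Op(1)$ and Euclidean norm $\Op(\sqrt N)$. Then
\[
\psi(aa^\top-Y,X)\prec|X|/N,\qquad \psi(aa^\top,bb^\top)=\psi(Y,Y)+\Op(N^{-3/2}).
\]
\end{itemize}
\end{lemma}

In particular, $\kappa_4(a,a,a,b)$ and $\kappa_4(a,b,b,b)$ have mean zero and are $\Op(N^{-3/2})$.

We also need an exact consequence of $\sigma_k^2=1$. For any of our measures, with covariance $C$ and cumulants $\kappa$, define on symmetric matrices
\[
\rho(X,Z)=\kappa_4(X,Z)-\kappa_3(X,\cdot)^\top C^{-1}\kappa_3(Z,\cdot),\qquad d(X)=\big((CXC)_{kk}\big)_k .
\]
After linear regression on $s$, the residuals of $s^\top Xs$ and $s^\top Zs$ have covariance $2\tr(XCZC)+\rho(X,Z)$. Since $s_k^2=L_k-2m_ks_k$ has no residual,
\begin{equation}\label{diag}
\rho(X,\Delta)=-2\sum_k\Delta_{kk}\,d_k(X)\qquad\text{for diagonal }\Delta .
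\end{equation}
Put $Z^\circ=Z-\operatorname{Diag}(\Pi\,d(Z))$, so that $d(Z^\circ)=0$, and define
\begin{equation}\label{rhocirc}
\rho^\circ(X,Z):=\rho(X,Z^\circ)=\rho(X,Z)+2\,d(X)^\top\Pi\,d(Z).
\end{equation}
The form $\rho^\circ$ vanishes when either argument is diagonal. Each of its three parts meets the norm conditions in (v). Indeed $|\kappa_4|\le\sqrt N\|\kappa_4\|$, and the other two parts have operator norm $\Op(1)$ and rank at most $N$.

We write $\varrho_W=\rho^\circ(A_{WW},A_{WW})$, computed in $\nu_W$. A subscript ${\rm c}$ marks $\rho$, $\rho^\circ$, $d$ and $\Pi$ of the cavity measure.

\subsection{Removing Two Neurons}

Take $W=\{1,\dots,N\}$ and $I=\{1,2\}$. We compute $(C^{-1})_{12}$ and $\Pi_{12}$ up to $\Op(N^{-3/2})$.

\emph{The pair.} The law of $(\sigma_1,\sigma_2)$ is a two-spin Ising model. Its coupling $K$ is $A_{12}$ plus the coefficient of $\sigma_1\sigma_2$ in $F(\sigma_1a+\sigma_2b)$. By Lemma~\ref{lem:expansion},
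\begin{equation}\label{K}
K=A_{12}+a^\top Hb+\Op(N^{-3/2})\prec N^{-1/2}.
\end{equation}
Hence $\Gamma:=C_{12}/(L_1L_2)\prec N^{-1/2}$. Insert Eq.~(\ref{pair}) in $K=\frac14\sum\sigma_1\sigma_2\log p_{\sigma_1\sigma_2}$ and expand in $C_{12}$. This gives
\begin{equation}\label{KG}
K=\Gamma-2m_1m_2\Gamma^2+\Op(N^{-3/2}).
\end{equation}
The $2\times2$ covariance matrix $\Sigma$ of the pair therefore satisfies
\begin{equation}\label{Sigma}
(\Sigma^{-1})_{12}=-\Gamma+\Op(N^{-3/2})=-A_{12}-a^\top Hb-2m_1m_2\Gamma^2+\Op(N^{-3/2}).
\end{equation}

\emph{The inverse of $C$.} Given the pair, $\tau$ has mean
\[
\nabla F(\sigma_1a+\sigma_2b)=M_0+M_1\sigma_1+M_2\sigma_2+M_{12}\sigma_1\sigma_2 .
\]
Write $\sigma_1\sigma_2={\rm const}+\gamma_1s_1+\gamma_2s_2+\omega$, with $\omega$ orthogonal to $1,s_1,s_2$. Since $\av{s_1^2s_2}=-2m_1C_{12}$, and likewise with $1,2$ exchanged, $\gamma_1-m_2$ and $\gamma_2-m_1$ are $\Op(N^{-1/2})$. Then
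\[
\tau-\av\tau=B_1s_1+B_2s_2+\hat\tau,\qquad B_l=M_l+\gamma_lM_{12}.
\]
The vector $\hat\tau$ is uncorrelated with the pair and has covariance
\[
\hat H=\av{\nabla^2F(\sigma_1a+\sigma_2b)}+\av{\omega^2}M_{12}M_{12}^\top .
\]
Put $q_1=\hat Ha-B_1$ and $q_2=\hat Hb-B_2$. Block inversion gives the exact identity
\begin{equation}\label{block}
(C^{-1})_{12}-(\Sigma^{-1})_{12}=B_1^\top\hat H^{-1}B_2=b\cdot B_1+a\cdot B_2-a^\top\hat Hb+q_1^\top\hat H^{-1}q_2 .
\end{equation}
By Lemma~\ref{lem:expansion}, $\|\hat H-H\|\prec N^{-1/2}$. Keeping scalar terms up to degree four and vector terms up to degree two, the same lemma gives
\begin{align*}
b\cdot B_1&=a^\top Hb+m_2\kappa_3(a,b,b)+\Op(N^{-3/2}),\\
a^\top\hat Hb&=a^\top Hb+m_1\kappa_3(a,a,b)+m_2\kappa_3(a,b,b)+m_1m_2\kappa_4(a,a,b,b)+\Op(N^{-3/2}),\\
B_1&=Ha+m_2\kappa_3(a,b,\cdot)+\Op(N^{-1}),\\
\hat Ha&=Ha+m_1\kappa_3(a,a,\cdot)+m_2\kappa_3(a,b,\cdot)+\Op(N^{-1}).
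\end{align*}
So $q_1=m_1\kappa_3(a,a,\cdot)+\Op(N^{-1})\prec N^{-1/2}$. The same formulas hold with the two neurons exchanged. The right side of Eq.~(\ref{block}) is thus $a^\top Hb-m_1m_2\rho_{\rm c}(aa^\top,bb^\top)+\Op(N^{-3/2})$. With Eq.~(\ref{Sigma}) and Lemma~\ref{lem:expansion}(v),
\begin{equation}\label{Cinv}
(C^{-1})_{12}=-A_{12}-m_1m_2\big[2\Gamma^2+\rho_{\rm c}(Y,Y)\big]+\Op(N^{-3/2}).
\end{equation}

\emph{The inverse of $C\circ C$.} The covariance of $\tau$ with $\sigma_1$ is $L_1B_1+C_{12}B_2=L_1Ha+\Op(N^{-1/2})$. Since $|Ha|_\infty\prec N^{-1/2}$, its entrywise square is
\[
L_1^2\,d_{\rm c}(aa^\top)+\Op(N^{-1}),\qquad\text{where } d_{\rm c}(aa^\top)=(Ha)\circ(Ha)\prec N^{-1/2}.
\]
The covariance matrix of $\tau$ is $C'=\hat H+B\Sigma B^\top$, with $B=(B_1,B_2)$. The diagonal entries of $B\Sigma B^\top$ are $\Op(N^{-1})$. Schur's inequality states that $\|X\circ Z\|\le\|X\|\max_kZ_{kk}$ for $Z\succeq0$. Applied to both terms of
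\[
C'\circ C'-H\circ H=(\hat H-H)\circ(C'+H)+(C'+H)\circ(B\Sigma B^\top),
\]
it shows that this difference has operator norm $\Op(N^{-1/2})$.

Consider the $2\times2$ Schur complement of $C'\circ C'$ in $C\circ C$. Its diagonal entries are $L_l^2+\Op(N^{-1})$. Its off-diagonal entry is $L_1^2L_2^2[\Gamma^2-d_{\rm c}(aa^\top)^\top\Pi_{\rm c}d_{\rm c}(bb^\top)]+\Op(N^{-3/2})$. Inverting it and using Lemma~\ref{lem:expansion}(v), we obtain
\begin{equation}\label{Pi}
\Pi_{12}=-\Gamma^2+\pi_0+\Op(N^{-3/2}),\qquad \pi_0=d_{\rm c}(Y)^\top\Pi_{\rm c}\,d_{\rm c}(Y)\prec N^{-1}.
\end{equation}
Equations (\ref{Y}), (\ref{rhocirc}), (\ref{Cinv}) and (\ref{Pi}) combine to give
\begin{equation}\label{reduction}
\beta J^*_{12}-A_{12}=m_1m_2\frac{\beta^2}{N^2}\,\varrho_{\{3,\dots,N\}}+\Op(N^{-3/2}).
\end{equation}
Norm bounds alone give $\varrho\prec N$, which leaves an error of order $1/N$. We now show that $\varrho\prec N^{1/2}$.

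\subsection{Removing One Neuron}

Fix $W$ and write $A$ for $A_{WW}$. Let $Z=A^\circ=A-\Delta$. Then $\Delta$ is diagonal, $d(Z)=0$, and $|Z|,|\Delta|\prec\sqrt N$. Regard $\rho$ as a bilinear form on quadratic functions of $s$. It is then independent of the choice of linear coordinates, and
\[
\varrho_W=\sum_{i\in W}\rho\big(s_i(As)_i,\;s^\top Zs\big).
\]

Fix $i$, take $I=\{i\}$, and put $\delta=s_i$ and $L=L_i$. Given $\sigma_i$, write the first three cumulants of $\tau$ as
\[
\nabla F(\sigma_ia)=\bar M+\delta M_1,\qquad\nabla^2F(\sigma_ia)=\bar H+\delta H_1,\qquad\nabla^3F(\sigma_ia)=\bar\Theta+\delta\Theta_1 .
\]
The coefficients of $\delta$ contain only terms of odd degree. Lemma~\ref{lem:expansion} gives
\begin{gather}
|M_1|_\infty,\ \|H_1\|,\ \|\bar H-H\|,\ \|\bar\Theta-\kappa_3\|\prec N^{-1/2},\label{one1}\\
H_1a=\kappa_3(a,a,\cdot)+\Op(N^{-1}),\qquad\Theta_1(a,\cdot,\cdot)=\kappa_4(a,a,\cdot,\cdot)+\Op(N^{-1}).\label{one2}
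\end{gather}
We use the coordinates $\delta$ and $t=\tau-\bar M-\delta M_1$, in which $s=(\delta,\,t+\delta M_1)$. Since $t$ is centered given $\delta$, the covariance of $(\delta,t)$ is $L\oplus\bar H$. For the same reason, their joint cumulants are
\[
\kappa(\delta,\delta,t)=0,\quad\kappa(\delta,t,t)=LH_1,\quad\kappa(t,t,t)=\bar\Theta,\quad
\kappa(\delta,\delta,t,t)=-2m_iLH_1,\quad\kappa(\delta,t,t,t)=L\Theta_1 .
\]

Column $i$ of $C$ is $L(1,M_1)$. The coefficient of $\delta^2$ in $s^\top Zs$ is therefore $d_i(Z)/L^2=0$, and
\[
s^\top Zs=2\delta\,w\cdot t+t^\top Z't,\qquad w=a+A'M_1-\Delta'M_1 .
\]
Primes denote restriction to $W\setminus\{i\}$. We have $w\prec1$, because $|\Delta'M_1|\le|\Delta||M_1|_\infty$.

Next, $s_i(As)_i=\delta\,a\cdot t+(a\cdot M_1)\delta^2$. The $\delta^2$ term contributes nothing, by Eq.~(\ref{diag}) and $d(Z)=0$. By Eqs.~(\ref{one1}) and (\ref{one2}), the remaining terms are
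\begin{align*}
\rho(\delta\,a\cdot t,\ \delta\,w\cdot t)&=-2m_iL\,a^\top H_1w-L^2a^\top H_1\bar H^{-1}H_1w\prec N^{-1/2},\\
\rho(\delta\,a\cdot t,\ t^\top Z't)&=L\big[\Theta_1(a,Z')-\bar\Theta(\bar H^{-1}H_1a,Z')\big]=L\,\rho_{\rm c}(aa^\top,Z')+\Op(N^{-1/2}).
\end{align*}

The matrix $Z'$ depends on $\xi_i$, but only through its diagonal. We remove this dependence by passing to $\rho_{\rm c}^\circ$. For $k\ne i$, the condition $d_k(Z)=0$ reads
\[
(\bar HZ'\bar H)_{kk}=-2L\,(M_1)_k(\bar Hw)_k .
\]
Together with $\|\bar H-H\||Z'|\prec1$, this gives $d_{\rm c}(Z')\prec1$. Since $d_{\rm c}(aa^\top)\prec N^{-1/2}$, Eq.~(\ref{rhocirc}) yields
\[
\rho_{\rm c}(aa^\top,Z')=\rho^\circ_{\rm c}(aa^\top,Z')+\Op(N^{-1/2})=\rho_{\rm c}^\circ(aa^\top,A')+\Op(N^{-1/2}).
\]
By Lemma~\ref{lem:expansion}(v) and Eq.~(\ref{Y}), the right side is $(\beta/N)\varrho_{W\setminus\{i\}}+\Op(N^{-1/2})$. Summing over $i$ gives the recursion
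\begin{equation}\label{recursion}
\varrho_W=\frac\beta N\sum_{i\in W}L_i\,\varrho_{W\setminus\{i\}}+\Op(N^{1/2}).
\end{equation}

To iterate it we pass to moments over the patterns. The number $\varrho_W$ is the residual variance of $s^\top As$ minus $2\tr(ZCZC)$, and $0\le\tr(ZCZC)\le\tr(ACAC)$. So $|\varrho_W|\le N^\Lambda$ always, and the exceptional events are negligible in every $L^p$. By Lemma~\ref{lem:states}(d) and H\"older's inequality, w.h.p.
\[
\Big|\frac\beta N\sum_iL_i\varrho_{W\setminus\{i\}}\Big|^p\le\lambda^{p-1}\frac\beta N\sum_i|\varrho_{W\setminus\{i\}}|^p .
\]
By symmetry, $y_k=(\E|\varrho_W|^p)^{1/p}$ depends only on $k=|W|$. Hence
\[
y_k\le(\beta\lambda^{p-1})^{1/p}\,y_{k-1}+N^{1/2+\epsilon}.
\]
For all large $p$ the prefactor is at most $(1+\lambda)/2<1$. Iterating $\lceil\log^2N\rceil$ times gives $y_{N-2}\le\Lambda N^{1/2+\epsilon}$. Since $p$ can be arbitrarily large, $\varrho_{\{3,\dots,N\}}\prec N^{1/2}$. Equation~(\ref{reduction}) and a union bound over pairs prove part (1) of Theorem~\ref{thm:main}.

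\subsection{Finite Sampling}

Let $\tilde m$ and $\tilde C$ be the empirical statistics of $N_s=\lceil N^{2+\epsilon}\rceil$ configurations. By Lemma~\ref{lem:states}(a) we may draw them from $\nu_{\{1,\dots,N\}}$, and by (c) they are sub-Gaussian. Standard bounds~\cite{Vershynin} give $|\tilde m-m|_\infty\prec N_s^{-1/2}$ and
\[
\|\tilde C-C\|\prec(N/N_s)^{1/2},\qquad v^\top(\tilde C-C)v'\prec N_s^{-1/2}
\]
for fixed unit vectors $v,v'$. Expanding the inverse to first order, each entry of $C^{-1}$ changes by $\Op(N_s^{-1/2}+N/N_s)$.

Off the diagonal, $C_{kl}\prec N^{-1/2}$. Hence $\tilde C\circ\tilde C-C\circ C$ has entries $\Op(N_s^{-1/2})$ and absolute row sums $\Op((N/N_s)^{1/2})$. By Eq.~(\ref{Pi}), $\Pi$ has absolute row sums $\Op(1)$. So each entry of $\Pi$ also changes by $\Op(N_s^{-1/2}+N/N_s)$. The total error in $J^*$ is therefore $o(1/N)$ w.h.p., which proves part (2).

\subsection{Errors of the Four Standard Schemes}

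Note that $A^{\rm ind}_{12}=K$. Part (1) of Theorem~\ref{thm:main} and Eqs.~(\ref{K}), (\ref{KG}) and (\ref{Pi}) give, up to $\Op(N^{-3/2})$,
\begin{equation}\label{four}
\begin{aligned}
A^{\rm nMF}_{12}-A_{12}&=2m_1m_2(K^2-\pi_0), &\qquad A^{\rm SM}_{12}-A_{12}&=-2m_1m_2\pi_0,\\
A^{\rm TAP}_{12}-A_{12}&=2m_1m_2(K^2-A_{12}^2-\pi_0), & A^{\rm ind}_{12}-A_{12}&=a^\top Hb .
\end{aligned}
\end{equation}
The errors of nMF, TAP and SM are thus $\Op(N^{-1})$. To prove Theorem~\ref{thm:four} we bound these expressions from below.

Put $\Omega=G^\top HG\succeq0$. By Eq.~(\ref{lower}), $H\succeq\operatorname{Diag}(\ell_k)$ with $\sum_k\ell_k\ge cN$. Since $Y_{kk}=\beta^2P/N^2$, we get $\tr\Omega=\tr(HY)\ge c$. By the Cauchy-Schwarz inequality, $\tr(HYH)\ge(\tr\Omega)^2/\tr Y\ge c$. Hence $\pi_0\ge c|d_{\rm c}(Y)|^2\ge c/N$, which bounds the SM expression.

For the other schemes, condition on the cavity measure. By hypercontractivity~\cite{ODonnell} and the Paley-Zygmund inequality, a polynomial of degree at most four in $\eta,\eta'$ exceeds half its $L^2$ norm in modulus with probability at least $c_0=9^{-4}(3/4)^2$. For ind, the polynomial $\eta^\top\Omega\eta'$ has norm $|\Omega|\ge\tr\Omega/\sqrt P\ge cN^{-1/2}$. For nMF ($\vartheta=0$) and TAP ($\vartheta=1$) the polynomial is
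\[
\Big(\frac\beta N\eta\cdot\eta'+\eta^\top\Omega\eta'\Big)^2-\vartheta\Big(\frac\beta N\eta\cdot\eta'\Big)^2-\pi_0 .
\]
For $\mu<\nu$, its coefficient of $\eta_\mu\eta_\nu\eta'_\mu\eta'_\nu$ is at least $2(\beta/N)(\Omega_{\mu\mu}+\Omega_{\nu\nu})$. Its squared norm is therefore at least $4(\beta/N)^2(1-1/P)(\tr\Omega)^2\ge cN^{-2}$.

Finally, by Eq.~(\ref{mclose}), the fraction of neurons with $|m_k|<z^*/2$ is at most $\Lambda r^2$. For small $r$ this is below $c_0/4$. So with probability at least $c_0/2-o(1)$, the lower bound holds together with $|m_1m_2|\ge(z^*)^2/4$. This proves Theorem~\ref{thm:four}.

The same estimates give $2\pi_0=-\rho_{\rm c}(Y,Y)+\Op(N^{-3/2})$. Moreover, $|\rho_{\rm c}(Y,Y)|\le|\kappa_4(Y,Y)|+\Var(s^\top Ys)\le\Lambda\alpha/N$, with $\Lambda$ independent of $\alpha$. At very small load the SM estimate can therefore also be rounded correctly, although its error remains of order $1/N$.

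\section{Conclusions}
\label{sec:concl}

The magnetizations and correlations of one retrieval state, or of one stable mixture state, determine a Hopfield network with extensively many patterns exactly. Two matrix inversions suffice, and the error before rounding is smaller than that of the standard schemes by a factor of almost $\sqrt N$ or more. At temperatures and loads where the free network is a spin glass, the same formula works once a strong constant stimulus is applied.

Our bound on the load in memory states is not explicit, and we do not claim that it reaches the storage capacity. The proof of Theorem~\ref{thm:main} uses the state only through Lemma~\ref{lem:states}, so it extends to any region where that lemma can be established. The unstimulated spin glass phase and the finite connectivity network are not covered. We also do not claim that $N^{2+\epsilon}$ samples are necessary.

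\appendix

\section{Proof of Lemma~\ref{lem:states}}
\label{app:states}

For each fixed $\delta\in(0,1]$, sub-Gaussian matrix bounds~\cite{Vershynin} and a union bound over sets $S$ of rows give, w.h.p.,
\begin{equation}\label{rip}
\max_{|S|\le\delta N}\|\Xi_S\Xi_S^\top-P\mathbf 1\|\le\Lambda N\big(\sqrt{\alpha\delta'}+\delta'\big),\qquad\delta'=\delta\log(e/\delta),
\end{equation}
with an absolute constant $\Lambda$. In particular $\|\Xi\|=O(\sqrt N)$.

We also use the following standard fact~\cite{BGL}. A density $e^{-V}$ on a convex set with $\nabla^2V\succeq\varkappa\mathbf 1$ has Poincar\'e constant at most $1/\varkappa$, and $1$-Lipschitz functions are sub-Gaussian under it with variance proxy $1/\varkappa$. For a single spin in a field $y$, the density of $\sigma+\sqrt2g$ is proportional to $e^{-u^2/4}\cosh(y+u/2)$. Its Poincar\'e constant is thus at most $4$.

\emph{Construction and (e).} Let $\mathcal B$ be the ball of radius $2r$ around $z^*$ in case (M), and $\mathbb R^P$ in case (S). Define $\nu_W$ as the $\sigma$ marginal of the measure on $\{\pm1\}^W\times\mathcal B$ with weight
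\[
\exp\Big(-\tfrac12\beta N|z|^2+\sum_{k\in W}\sigma_ky_k\Big),\qquad y_k=h+\beta\,\xi_k\cdot z .
\]
Given $z$ the spins are independent, so
\begin{equation}\label{lower}
C\succeq\operatorname{Diag}(\ell_k),\qquad\ell_k=\av{\sech^2y_k}.
\end{equation}
In case (M), $\sum_ky_k^2\le\Lambda N$ on $\mathcal B$, and hence $\sum_k\ell_k\ge cN$.

Let $\av\cdot'$ refer to $W\setminus\{k\}$. By Jensen's inequality,
\[
\ell_k=\frac{\av{\sech y_k}'}{\av{\cosh y_k}'}\ge\big(\av{\cosh y_k}'\big)^{-2},\qquad
\E_{\xi_k}\big(\av{\cosh y_k}'\big)^p\le2e^{ph}\av{e^{p^2\beta^2|z|^2/2}}' .
\]
The last average is bounded for each $p$. In case (M) this is because $z$ is bounded. In case (S), $z$ is a bounded vector plus $g/\sqrt{\beta N}$. So $\ell_k^{-1}\prec1$, which proves (e).

\subsection{Memory States}

The local convexity used here goes back to Bovier and Gayrard~\cite{BG}, and the two-step Poincar\'e argument follows Bauerschmidt and Bodineau~\cite{BB}. In this subsection $\Lambda$ does not depend on $\delta$, $r$ or $\alpha\le1$.

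The density of $z$ on $\mathcal B$ is proportional to $e^{-\beta N\Phi}$, where
\[
\nabla\Phi=z-\frac1N\sum_{k\in W}\xi_k\tanh y_k,\qquad\nabla^2\Phi=\mathbf 1-\frac\beta N\sum_{k\in W}\xi_k\xi_k^\top\sech^2y_k .
\]
At $z^*$ both sums have independent terms built from sub-Gaussian vectors. They are w.h.p.\ within $\Lambda\sqrt\alpha$ of their means, in Euclidean and operator norm respectively~\cite{Vershynin}. Up to $o(1)$, the means are $0$ and $\nabla^2f(z^*)\oplus(1-\lambda_0)\mathbf 1$, where $\lambda_0=\beta\,\E\sech^2(\beta\eta\cdot z^*)$. Here $1-\lambda_0>0$, because it is a diagonal entry of $\nabla^2f(z^*)$.

For $z\in\mathcal B$, all but $\delta N$ neurons have $|\xi_k\cdot(z-z^*)|\le\Lambda r/\sqrt\delta$. Applying Eq.~(\ref{rip}) to the exceptions gives
\[
\|\nabla^2\Phi(z)-\nabla^2\Phi(z^*)\|\le\Lambda\big(r/\sqrt\delta+\alpha+\delta'\big).
\]
Choose $\delta$, then $r$, then $\alpha$ small. Then $c_1\mathbf 1\preceq\nabla^2\Phi\preceq\mathbf 1$ on $\mathcal B$, where $c_1>0$ depends only on $\beta$ and $z^*$.

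\emph{Proof of (a).} The divergence theorem gives $\av{(z-z^*)\cdot\nabla\Phi}\le\alpha/\beta$. With convexity and $|\nabla\Phi(z^*)|\le\Lambda\sqrt\alpha$, this yields $\av{|z-z^*|}\le\Lambda\sqrt\alpha$. By concentration, $|z-z^*|\le r/8$ except with probability $e^{-cN}$.

Given $z$, the vector $x_W=N^{-1}\sum_{k\in W}\sigma_k\xi_k$ has mean $z-\nabla\Phi(z)$, which is within $|z-z^*|+\Lambda\sqrt\alpha$ of $z^*$. By Hoeffding's inequality and a net, $x_W$ deviates from its mean by more than $r/4$ with probability at most $5^Pe^{-r^2N/\Lambda}$. For small $\alpha$ we conclude that
\[
\nu_W\big(|x_W-z^*|>r/2\big)\le e^{-cN}.
\]

Now $\nu_W$ is proportional to the Gibbs weight times the probability that $x_W+g/\sqrt{\beta N}\in\mathcal B$. This factor is $1-O(e^{-cN})$ when $|x_W-z^*|\le3r/2$. The first claim of (a) follows.

For the second claim, consider the event $|x_{W\setminus I}-z^*|\le r$. On it, both measures are proportional to the Gibbs weight up to a factor $1+O(e^{-cN})$. Its complement is exponentially unlikely under both, because $|x_W-x_{W\setminus I}|=o(1)$ and the exponential factor in (a) lies between $e^{\pm\Lambda\sqrt N}$.

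\emph{Proof of (b) and (c).} Given $z$, the law of $u$ is a product, so $\Var(\phi|z)\le4\av{|\nabla\phi|^2\,|\,z}$. Also $\nabla_z\av{\phi|z}=\beta\operatorname{Cov}(\phi,\Xi_W^\top\sigma|z)$ has squared norm at most $\beta^2\|\Xi\|^2\Var(\phi|z)$. The Poincar\'e constant of $z$ is at most $1/(c_1\beta N)$, and the law of total variance gives (b). For (c), apply Hoeffding's lemma given $z$. Then use that $\sum_k\theta_k\tanh y_k$ is $\beta\|\Xi\||\theta|$-Lipschitz in $z$.

\emph{Proof of (d).} Since $m_k=\av{\tanh y_k}$,
\begin{equation}\label{mclose}
\frac1N\sum_k\big(m_k-\tanh(\beta\,\xi_k\cdot z^*)\big)^2\le\Lambda r^2 .
\end{equation}
Hence $(\beta/N)\sum_kL_k\le\lambda_0+\Lambda r+o(1)$, which is bounded away from $1$ for small $r$.

\subsection{Stimulated States}

Here $\nu_W$ is a Gibbs measure and (a) is exact. We use a two-spin Bochner estimate of the kind used by Wang~\cite{Wang}. We combine it with the observation of Bandeira, El Alaoui and R\"odder~\cite{BER} that in a strong field only small submatrices of $A$ matter.

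Add any field $\theta$ with $|\theta|\le\sqrt N$. Put $t_k=\tanh(h+\theta_k+(A\sigma)_k)$ and $l_k=1-t_k^2$. For every $\sigma$, at most $\Lambda N/h^2$ neurons have $|\theta_k+(A\sigma)_k|>h/2$, with $\Lambda$ independent of $h$. The others have $t_k\geq\tanh(h/2)$. At $\theta=0$ we have $L_k\le2\av{1-t_k}$, so (d) holds for large $h$.

By Eq.~(\ref{rip}), $\max|A_{jk}|\le\frac12$. By the same bound, the quantities
\[
\varepsilon_1=\max_\sigma\big\|\big(\sqrt{l_j}A_{jk}\sqrt{l_k}\big)_{jk}\big\|,\qquad\varepsilon_2=\max_{\sigma,k}\sum_jA_{jk}^2l_j
\]
are as small as we wish for large $h$. For $\varepsilon_2$, apply it to the exceptional set with $k$ added.

Let $\partial_k\phi$ be half the difference between the values of $\phi$ at $\sigma_k=1$ and $\sigma_k=-1$. The operator $D_k\phi=(\sigma_k-t_k)\partial_k\phi$ subtracts the conditional mean given the other spins. Put $\mathcal E(\phi)=\sum_k\av{(D_k\phi)^2}=\sum_k\av{l_k(\partial_k\phi)^2}$.

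Fix $j\ne k$ and condition on all other spins. Write $\varepsilon=A_{jk}$ and $p=\av{l_jl_k}$. Under this conditioning, $l_j$ and $l_k$ vary only by factors $1+O(\varepsilon)$. Decompose $\phi=x_0+x_j\sigma_j+x_k\sigma_k+\omega$, with $\omega$ orthogonal to affine functions. Every function of one spin is affine. Therefore
\[
D_k\phi=x_k(\sigma_k-t_k)+\omega
\]
is an orthogonal decomposition, and $\av{l_k(\partial_k\omega)^2}=\av{\omega^2}$. Also
\[
\av{(\sigma_j-t_j)(\sigma_k-t_k)}=-(\partial_kt_j)\av{l_k}=-\varepsilon p\,(1+O(\varepsilon)).
\]
Using $\partial_k\phi=x_k+\partial_k\omega$ and the Cauchy-Schwarz inequality, we find
\begin{align*}
\av{D_j\phi\,D_k\phi}+\varepsilon\av{l_jl_k\partial_j\phi\,\partial_k\phi}
&\ge(1-|\varepsilon|)\av{\omega^2}-|\varepsilon|(|x_j|+|x_k|)\sqrt{p\av{\omega^2}}-\Lambda\varepsilon^2p|x_jx_k|\\
&\ge-\Lambda\varepsilon^2p\,(x_j^2+x_k^2).
\end{align*}
Moreover $p\,x_k^2\le\Lambda\av{l_jl_k(\partial_k\phi)^2}$, because $x_k^2\av{l_k}\le\av{(D_k\phi)^2}$. The constants here are absolute.

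Averaging over the other spins and summing over pairs gives, for large $h$,
\[
\Big\langle\Big(\sum_kD_k\phi\Big)^2\Big\rangle\ge(1-\varepsilon_1-\Lambda\varepsilon_2)\,\mathcal E(\phi)\ge\tfrac12\mathcal E(\phi).
\]
So the nonzero eigenvalues of $\sum_kD_k$ are at least $\frac12$, that is, $\Var\phi\le2\mathcal E(\phi)$.

For linear $\phi$, this bounds the covariance by $2$ under all tilts $|\theta|\le\sqrt N$. That gives (c) for such $\theta$, and for larger $\theta$ it follows from $|s|\le2\sqrt N$. For (b), apply the Gaussian Poincar\'e inequality given $\sigma$, and the bound just proved to $\bar\phi(\sigma)=\E_g\phi(\sigma+\sqrt2g)$. By the single-spin bound above, $\av{(D_k\bar\phi)^2}\le4\av{(\partial\phi/\partial u_k)^2}$, and (b) follows.

\section{Proof of Lemma~\ref{lem:expansion}}
\label{app:expansion}

We condition on a cavity measure that satisfies Lemma~\ref{lem:states}(b,c) and on $\|G\|\le\Lambda N^{-1/2}$. Then $|a|,|b|\le\Lambda$. We use hypercontractivity~\cite{ODonnell}: a vector-valued polynomial of degree $k$ in independent signs has $L^p$ norm at most $(p-1)^{k/2}$ times its $L^2$ norm, for $p\geq2$.

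\emph{(i)} We use Appell tensors, whose relation to Poincar\'e inequalities is also exploited in Refs.~\cite{Appell}. The cumulants of $\tau$ and $u=\tau+\sqrt2g$ agree from order three on, and $H\preceq\operatorname{Cov}(u)$. So it suffices to treat $u$.

Let $F_u$ be its cumulant generating function, and put $\mathcal A_k(u)=\nabla_\theta^ke^{\theta\cdot u-F_u(\theta)}|_{\theta=0}$. For a symmetric tensor $X$ of order $k\ge1$, the function $X\cdot\mathcal A_k$ has mean zero. Its gradient is $k$ times the contraction of $X$ with $\mathcal A_{k-1}$. Iterating the Poincar\'e inequality gives
\[
\av{(X\cdot\mathcal A_k)^2}\le\Lambda^k(k!)^2|X|^2 .
\]
So the matrix $\av{\mathcal A_k\otimes\mathcal A_l}$ has operator norm at most $\Lambda^{(k+l)/2}k!\,l!$. It vanishes if exactly one of $k,l$ is zero.

These matrices are the derivatives at zero of $\exp[F_u(\theta+\theta')-F_u(\theta)-F_u(\theta')]$. Taking the logarithm expresses the $(k,l)$ flattening of $\kappa_{k+l}$ as a sum over partitions of the $k+l$ indices. A partition with $j$ blocks contributes $\pm(j-1)!$ times a tensor product of such matrices. The number of partitions, the coefficient, and the product of factorials are each at most $(k+l)^{k+l}$. This proves (i).

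\emph{(ii)} A term of degree $k$ is a tensor $X$ with $k$ indices contracted with the sign vector $(\eta,\eta')\in\{\pm1\}^{2P}$. Here $\|X\|\le\|\kappa\|(\Lambda/\sqrt N)^k$, where $\kappa$ is the cumulant in question.

Expand the second moment by the moment-cumulant formula for the signs. The result is a sum over partitions of the $2k$ indices of two copies of $X$ into even blocks, with equal indices within each block. The coefficients have total modulus at most $(\Lambda k)^{\Lambda k}$.

In each copy, first sum over the $j\le\lfloor k/2\rfloor$ blocks that lie inside that copy. This contracts $X$ with a tensor of norm $(2P)^{j/2}$. The Euclidean norm of the result is at most $\|X\|$ times
\begin{itemize}
\item $(2P)^{1/2}$ if $j=0$, by flattening one of the $k$ indices against all the others;
\item $(2P)^{j/2}$ if $j\geq1$ and some index remains, or if $j\ge2$;
\item $2P$ if $j=1$ and no index remains, in which case $k\ge4$.
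\end{itemize}
In all cases the factor is at most $(2P)^{\max(1,\lfloor k/2\rfloor)/2}$. The sum over blocks that meet both copies is bounded by the Cauchy-Schwarz inequality. With hypercontractivity, the term has $L^p$ norm at most
\begin{equation}\label{chaos}
(\Lambda pk)^{\Lambda k}N^{-e_k}.
\end{equation}
In the variance of a scalar term of degree four, every partition has a block that meets both copies. The factor is then $(2P)^{1/2}$, which gives $N^{-3/2}$.

\emph{(iii)} Let $k_N=\lceil\log N\rceil$ and fix $R\ge1$. Multiply Eq.~(\ref{chaos}) by $(2R)^k$ and sum over $k_0\le k\le k_N+3$. Since $e_k\ge k/4$ for $k\ge2$, the sum is $O(N^{-e_{k_0}})$. This proves the tail bounds, even when $v$ is replaced by $\zeta v$ with complex $|\zeta|\le R$.

Let $f_j(\zeta)$ be the $j$th derivative of $F(\theta)-\theta\cdot\av\tau$ at $\theta=\zeta v$, and let $p_j$ be its Taylor polynomial of order $k_N$. The functions $\mu_j(\zeta)=\av{s^{\otimes j}e^{\zeta v\cdot s}}$ are entire. For real $\zeta$ we have $\mu_0=e^{f_0}$, and $\mu_j/\mu_0$ equals $f_j$ plus a polynomial in $f_1,\dots,f_{j-1}$. Define $\tilde\mu_j$ by the same expressions with each $f$ replaced by $p$.

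On $|\zeta|=R$, both $\mu_j$ and $\tilde\mu_j$ are w.h.p.\ at most $N^\Lambda$, with $\Lambda$ independent of $R$. For $\mu_j$ this follows from Lemma~\ref{lem:states}(c). For $\tilde\mu_j$ it follows from (i) and the tail bounds, which give in particular $p_0=\frac12\zeta^2v^\top Hv+o(1)$.

The difference $\mu_j-\tilde\mu_j$ vanishes to order $k_N$ at zero. By Schwarz's lemma it is at most $2N^{\Lambda-\log R}$ at $\zeta=1$. Take $R$ large. Since $\mu_0(1)\ge1$, we can solve successively for $f_0(1),\dots,f_3(1)$, and we obtain $f_j(1)-p_j(1)\prec N^{-10}$.

\emph{(iv)} Each flattening of $\kappa_k(a,\cdot)$ has the form $\sum_\mu\eta_\mu X_\mu$. Both $\|\sum X_\mu X_\mu^\top\|$ and $\|\sum X_\mu^\top X_\mu\|$ are at most $\|G\|^2\|\kappa_k\|^2$. The inequality for matrix Rademacher series~\cite{Tropp} bounds the probability that the norm exceeds $t\|G\|\|\kappa_k\|$ by $N^\Lambda e^{-t^2/2}$. This gives the first two claims. The variables $(Ha)_k$ and $a^\top Hb$ have second moments $O(1/N)$, and hypercontractivity gives the other two.

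\emph{(v)} For a linear map $\mathcal L$ on matrices that is independent of $\eta$, direct computation gives $\E|\mathcal L(aa^\top-Y)|^2\le2\|G\|^4|\mathcal L|^2$. Hence $\mathcal L(aa^\top-Y)\prec|\mathcal L|/N$, and likewise for $b$. The choice $\mathcal L=\psi(\cdot,X)$ gives the first claim. The choice $\mathcal L=\psi$, together with $|Y|\prec N^{-1/2}$, gives $|\psi(\cdot,bb^\top)|\prec N^{-1/2}$. So $\psi(aa^\top-Y,bb^\top)$ and $\psi(Y,bb^\top-Y)$ are both $\Op(N^{-3/2})$, which is the second claim.

\end{document}
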